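\documentclass{amsart}

\newcommand{\from}{\colon}
\newcommand{\Nat}{\mathbb{N}}
\renewcommand{\b}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Individual-Level Randomness from Product Measures]
{Individual-Level Randomness\\ from Two Product Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Green's theorem that there is a
family of i.i.d.~random vectors, indexed by a nonatomic population and
having any prescribed distribution, whose samples a.s.~reproduce that
distribution on any given coalition of positive measure.  The sample
space and the population are completed product spaces, and the process
is defined by a formula with two cases.  Green's rich function is also
obtained by a formula, without transfinite recursion.
\end{abstract}

\maketitle

\section{Introduction}

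In a large finite sample of i.i.d.~random vectors, the fraction of
observations that fall in a given set is likely to be close to the
probability of that set.  Economic models with a nonatomic population
often assume that the two numbers are equal, both in the whole
population and in each coalition of positive measure.  Green (2019,
Theorem 3) proved that this assumption is consistent, whatever the
distribution may be.  In his terms, every distribution has a
\emph{homogeneous sample-distribution limit}.  This paper proves that
result in a few lines from the existence of product measures.

The difficulty lies in the coalitions.  For the population as a whole,
an exact law of large numbers can be obtained by extending Kolmogorov's
measure on the space of samples (Judd (1985)).  But Feldman and Gilles
(1985) showed that, for Bernoulli risks, the law cannot hold on every
subinterval of the Lebesgue unit interval.  A larger population space
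is needed, and it has been supplied in three ways.

The first uses Loeb measure, and thus nonstandard analysis (Keisler
(1977), Anderson (1991), Sun (2006)).  The second is Green's.  He
builds by transfinite recursion a \emph{rich function}, whose sections
realize every countable pattern of values.  He then transfers
Kolmogorov's measure to each factor of its domain by an isomorphism of
$\sigma$-algebras, and proves homogeneity by approximating coalitions
with cylinders.  The third, due to Podczeck (2010), is the closest to
what is done here.  He lets each sample agree almost everywhere with
one member of an uncountable independent family defined on the
population, and arranges that each member is used with probability
zero.  That idea is borrowed below.  To carry it out, he shows that
certain disjoint sets of samples have full outer measure in
Kolmogorov's space, and then constructs an extension of the
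measure.\footnote{This account of Podczeck's argument is given from
memory, and no proof below depends on it.  Sun and Podczeck also prove
more than Green does: they obtain Fubini extensions of the product
measure, in Podczeck's case for any given super-atomless population.
Those further results are not claimed here.}

The present argument needs none of these constructions.  The
requirements on the process are of two kinds.  Some concern the
sections obtained by fixing an individual, and the others concern the
sections obtained by fixing a state of the world.  Either kind alone
can be met by the coordinates of a product space, and neither is
affected if each of its sections is changed on a null set.  Now the
triangle $\{(\alpha,\beta)\mid\beta<\alpha\}$ of pairs of countable
ordinals has countable sections in one direction and co-countable
sections in the other.  Sierpi\'nski (1920) used this fact to make two
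iterated integrals differ.  Here it allows one set of coordinates to be
used on the triangle and the other set off it, so that all of the
requirements are met at once.

Section 2 gives the definitions and recalls one fact about product
measures.  Section 3 constructs the limit.  Green's Theorem 3 also
asserts that a rich function exists.  Although that function is no
longer needed for the limit, it is constructed in section 4, so that
theorems \ref{thm:limit} and \ref{thm:rich} together give his theorem
in full.  The last two sections recover the other features of his
process: its symmetry and cardinality, the nonatomicity of the
population, and the failure of joint measurability.

\section{Sample-distribution limits and product spaces}

Let $\b{R}=(R,\mathcal{R},\mu)$ be an arbitrary probability space.
Consider probability spaces $\b\Omega=(\Omega,\mathcal{B},\pi)$, the
sample space, and $\b\Theta=(\Theta,\mathcal{F},\nu)$, the population,
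together with a function $\phi\from\Omega\times\Theta\to R$.  Write
$\phi_\omega=\phi(\omega,\cdot)$ and $\phi_\theta=\phi(\cdot,\theta)$.
Following Green, call $(\b\Omega,\b\Theta,\phi)$ a \emph{homogeneous
sample-distribution limit} for $\b{R}$ if
\begin{enumerate}
\item[(1)] the $\phi_\theta$, $\theta\in\Theta$, are mutually
independent random vectors on $\b\Omega$, each with distribution $\mu$;
\item[(2)] every $\phi_\omega$ is measurable on $\b\Theta$ and has
distribution $\mu$; and
\item[(3)] for each $A\in\mathcal{F}$ there is a $\pi$-null set outside
which
\[
\nu(A\cap\phi_\omega^{-1}(B))=\nu(A)\mu(B)
\quad\text{for all } B\in\mathcal{R}.
\]
\end{enumerate}
\setcounter{equation}{3}
These conditions are slightly stronger than Green's.  He requires (2)
only a.s., and he allows the null set in (3) to depend on $B$.

Any family of probability spaces has a product, that is, a probability
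measure on the product $\sigma$-algebra under which the coordinates are
independent and have the given distributions (Kakutani (1943); Halmos
(1974), \S 38).  For a probability space $\b{S}$ with underlying set
$S$, and for a set $I$, let $\b{S}[I]$ denote the \emph{completion} of
the product of $\b{S}$ with $I$ copies of $\b{R}$.  Its points are the
pairs $(s,z)\in S\times R^I$, and the coordinates $z(i)$ are
i.i.d.~with distribution $\mu$.  Because the space is complete, a
function that agrees a.s.~with a random vector is itself a random
vector.  Replacing each member of a family by such a function leaves
all finite joint distributions unchanged, even if a different null set
is involved for each member.  The following lemma is standard.

\begin{lemma}\label{lem:countable}
For every event $E$ of $\b{S}[I]$ there is a countable $J\subseteq I$
such that $E$ is independent of $z(i)$ whenever $i\notin J$.
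\end{lemma}

\begin{proof}
For countable $J$, let $\mathcal{G}_J$ be the $\sigma$-algebra
generated by $s$ and by the $z(j)$ with $j\in J$.  The union of all the
$\mathcal{G}_J$ is a $\sigma$-algebra, so it is the product
$\sigma$-algebra.  Hence $E$ differs by a null set from a member of
some $\mathcal{G}_J$.  If $i\notin J$, then $z(i)$ is independent of
$\mathcal{G}_J$.
\end{proof}

\section{Construction of a homogeneous sample-distribution limit}

Let $W$ be the set of countable ordinals.  It is uncountable, and each
of its elements has countably many predecessors.  Make it a probability
space $\b{W}$ by giving measure $0$ to the countable subsets and
measure $1$ to their complements.  Define first the population and then
the sample space by
\begin{equation}\label{eqn:spaces}
\b\Theta=\b{W}[W],\qquad \b\Omega=\b{W}[\Theta].
\end{equation}
Thus an individual is a pair $\theta=(\beta,y)\in W\times R^W$, and a
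state of the world is a pair $\omega=(\alpha,x)\in W\times R^\Theta$.
Set
\begin{equation}\label{eqn:phi}
\phi(\omega,\theta)=
\begin{cases}
x(\theta) & \text{if } \beta<\alpha,\\
y(\alpha) & \text{if } \alpha\le\beta.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:limit}
For every probability space $\b{R}$, equations \eqref{eqn:spaces} and
\eqref{eqn:phi} define a homogeneous sample-distribution limit.
\end{theorem}

\begin{proof}
Fix $\theta=(\beta,y)$.  Only countably many $\alpha$ satisfy
$\alpha\le\beta$, so $\phi_\theta$ agrees $\pi$-a.s.~with the
coordinate $x(\theta)$ of $\b\Omega$.  These coordinates are
i.i.d.~with distribution $\mu$, which proves (1).

Fix $\omega=(\alpha,x)$.  Only countably many $\beta$ satisfy
$\beta<\alpha$, so $\phi_\omega$ agrees $\nu$-a.e.~with the coordinate
$y(\alpha)$ of $\b\Theta$.  This proves (2).

Fix $A\in\mathcal{F}$.  By lemma \ref{lem:countable}, there is a
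countable $J\subseteq W$ such that $A$ is independent of $y(\alpha)$
whenever $\alpha\notin J$.  So $A$ is independent of $\phi_\omega$ for
every $\omega$ outside the $\pi$-null set $J\times R^\Theta$.  Since
$\phi_\omega$ has distribution $\mu$, this proves (3).
\end{proof}

\section{Existence of a rich function}

A function $\phi\from\Omega\times\Theta\to R$, where $\Omega$ and
$\Theta$ are infinite, is \emph{rich} if every function from a
countable subset of $\Theta$ to $R$ is a restriction of some
$\phi_\omega$, and every function from a countable subset of $\Omega$
to $R$ is a restriction of some $\phi_\theta$.  If $R$ has one point,
then the constant function is rich.  So assume, in this section and the
next, that $R$ has at least two points.  Both $\Omega$ and $\Theta$
will be the uncountable set $X=R^\Nat$.\footnote{Green takes $\Omega$
and $\Theta$ to be disjoint.  This can be arranged by using two copies
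of $X$.}

There are exactly $|X|$ functions from countable subsets of $X$ to $R$.
Indeed, there are at least that many with one-point domains, while the
graph of any nonempty one is the range of a sequence in $X\times R$,
and $|(X\times R)^\Nat|=|X|$.  Index these functions bijectively as
$\{p_x\}_{x\in X}$, and let $D_x$ be the domain of $p_x$.  Fix
$r\in R$, and define\footnote{Letting each point encode its own
relation to a small set of other points is the device behind the
universal graph of Rado (1964), where the small sets are finite.}
\begin{equation}\label{eqn:rich}
\phi(x,y)=
\begin{cases}
p_x(y) & \text{if } y\in D_x,\\
p_y(x) & \text{if } y\notin D_x \text{ and } x\in D_y,\\
r & \text{otherwise.}
\end{cases}
\end{equation}
It is immediate that
\begin{equation}\label{eqn:both}
\phi(x,y)=\phi(y,x)=p_x(y)
\quad\text{whenever } y\in D_x \text{ and } x\notin D_y.
\end{equation}

\begin{theorem}\label{thm:rich}
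The function defined by \eqref{eqn:rich} is rich.
\end{theorem}

\begin{proof}
Let $D\subseteq X$ be countable, and let $q\from D\to R$.  Since a
point of $X\setminus D$ can be added to the domain in uncountably many
ways, $p_x$ extends $q$ for uncountably many $x$.  Choose such an $x$
outside the countable set $\bigcup_{y\in D}D_y$.  By \eqref{eqn:both},
$\phi(x,y)=\phi(y,x)=q(y)$ for all $y\in D$.
\end{proof}

This completes the proof of Green's Theorem 3.

\section{A symmetric limit}

In Green's construction the limit process is itself rich, its sample
functions are mutually independent, and both spaces have cardinality
$|R^\Nat|$.  These properties are not part of the definition of a
limit, but they can be obtained by the method of section 3.

The role of $\b{W}$ will be played by the countable subsets of $X$.
Call a family of countable subsets \emph{large} if, for some countable
$C_0\subseteq X$, it contains every countable $C\supseteq C_0$.  Large
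families are nonempty, and they are closed under countable
intersections and under enlargement.  Giving measure $1$ to the large
families and measure $0$ to their complements therefore defines a
probability space $\b{C}$.

For a point $(C,z)$ of $\b{C}[X]$, let $\xi=\xi(C,z)$ be the element of
$X$ such that $p_\xi$ is the restriction of $z$ to $C$.  Let
$\mathcal{F}$ consist of the sets $A\subseteq X$ for which
$\xi^{-1}(A)$ is an event, and let $\nu(A)$ be the probability of that
event.

\begin{theorem}\label{thm:symmetric}
With $\b\Omega=\b\Theta=(X,\mathcal{F},\nu)$, the rich function
\eqref{eqn:rich} is a homogeneous sample-distribution limit for
$\b{R}$, and its sample functions are mutually independent.
\end{theorem}

\begin{proof}
Each fixed $y\in X$ belongs a.s.~to $C=D_\xi$.  If $K\subseteq X$ is
countable, then applying this to some $y\notin\bigcup_{x\in K}D_x$
shows that $\xi\notin K$ a.s.  Thus countable sets are $\nu$-null.  In
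particular, for each fixed $y$, a.s.~both $y\in D_\xi$ and
$\xi\notin D_y$.  By \eqref{eqn:both},
\[
\phi(\xi,y)=\phi(y,\xi)=z(y)\quad\text{a.s.}
\]
Hence each of the families $\{\phi(\cdot,y)\}_{y\in X}$ and
$\{\phi(y,\cdot)\}_{y\in X}$ is $\mathcal{F}$-measurable and
i.i.d.~with distribution $\mu$.  Given $A\in\mathcal{F}$, lemma
\ref{lem:countable} shows that $\xi^{-1}(A)$ is independent of $z(y)$
for all $y$ outside a countable set.  So $A$ is independent of
$\phi(y,\cdot)$ for all $y$ outside a null set, which proves (3).
\end{proof}

\section{Nonatomicity and nonmeasurability}

The remaining properties follow from the definition of a limit.  They
are Lemma 10 and Theorem 4 of Green (2019), and short proofs are
included for completeness.  The first argument is his.  The second is a
familiar use of Fubini's theorem (cf.~Sun (2006), Proposition 2.1).

\begin{theorem}\label{thm:nonatomic}
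Suppose that $0<\mu(B)<1$ for some $B\in\mathcal{R}$.  Then, in every
homogeneous sample-distribution limit for $\b{R}$, the measure $\nu$ is
nonatomic and $\phi$ is not measurable with respect to
$\mathcal{B}\times\mathcal{F}$.
\end{theorem}

\begin{proof}
If $\nu(A)>0$, then by (3) there is an $\omega$ for which
$A\cap\phi_\omega^{-1}(B)$ has measure strictly between $0$ and
$\nu(A)$.  So $A$ is not an atom.

Suppose that $E=\phi^{-1}(B)$ belongs to
$\mathcal{B}\times\mathcal{F}$, and let $\psi=\pi\times\nu$.  By
Fubini's theorem and (3), $\psi(E\cap G)=\mu(B)\psi(G)$ for every
measurable rectangle $G$.  Both sides are finite measures in $G$, so
they agree on all of $\mathcal{B}\times\mathcal{F}$.  Taking
$G=\Omega\times\Theta$ and then $G=E$ yields
$\mu(B)=\psi(E)=\mu(B)^2$, a contradiction.
\end{proof}

A nonatomic population is available even when $\mu$ takes only the
values $0$ and $1$.  Apply theorem \ref{thm:limit} to the product of
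$\b{R}$ with a fair coin.  The resulting population is nonatomic by
theorem \ref{thm:nonatomic}, and composing $\phi$ with the projection
onto $R$ gives a process that satisfies (1)--(3) for $\b{R}$.

\bigskip

\parindent=0pt
\centerline{\bf References}
\medskip

\hangindent=36pt Anderson, R.~M., (1991), ``Non-Standard Analysis with
Applications to Economics,'' in {\it Handbook of Mathematical
Economics}, Volume IV, North Holland, Amsterdam.

\hangindent=36pt Feldman, M., and C.~Gilles, (1985), ``An Expository
Note on Individual Risk Without Aggregate Uncertainty,'' {\it J. Econ.
Theory}, {\bf 35}, 26--32.

\hangindent=36pt Green, E.~J., (2019), ``Individual-Level Randomness in
a Nonatomic Population,'' arXiv:1904.00849.  (First draft, 1988.)

\hangindent=36pt Halmos, P., (1974), {\it Measure Theory}, Springer,
New York.

\hangindent=36pt Judd, K.~L., (1985), ``The Law of Large Numbers with a
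Continuum of i.i.d.~Random Variables,'' {\it J. Econ. Theory},
{\bf 35}, 19--25.

\hangindent=36pt Kakutani, S., (1943), ``Notes on Infinite Product
Measure Spaces, I,'' {\it Proc. Imp. Acad. Tokyo}, {\bf 19}, 148--151.

\hangindent=36pt Keisler, H.~J., (1977), ``Hyperfinite Model Theory,''
in {\it Logic Colloquium 76}, North Holland, Amsterdam.

\hangindent=36pt Podczeck, K., (2010), ``On Existence of Rich Fubini
Extensions,'' {\it Econ. Theory}, {\bf 45}, 1--22.

\hangindent=36pt Rado, R., (1964), ``Universal Graphs and Universal
Functions,'' {\it Acta Arith.}, {\bf 9}, 331--340.

\hangindent=36pt Sierpi\'nski, W., (1920), ``Sur les rapports entre
l'existence des int\'egrales $\int_0^1 f(x,y)\,dx$,
$\int_0^1 f(x,y)\,dy$ et $\int_0^1 dx\int_0^1 f(x,y)\,dy$,''
{\it Fund. Math.}, {\bf 1}, 142--147.

\hangindent=36pt Sun, Y., (2006), ``The Exact Law of Large Numbers via
Fubini Extension and Characterization of Insurable Risks,'' {\it J.
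Econ. Theory}, {\bf 126}, 31--69.

\end{document}
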